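\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{A.\arabic{lemmaa}}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\dn}{\partial_{\boldsymbol\nu}}
\newcommand{\dt}{\partial_t}
\newcommand{\hb}{\widehat\beta}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dv}{div}

\title[Vanishing surface diffusion with arbitrary potentials]
{Vanishing surface diffusion for the Cahn--Hilliard equation with arbitrary potentials: strong convergence and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cahn--Hilliard system with an Allen--Cahn dynamic boundary condition as the surface diffusion coefficient $\kappa$ tends to $0$. The nonlinearities in the bulk and on the boundary contain two maximal monotone graphs, between which no relation is assumed. We show that the limiting boundary equation always holds almost everywhere, and that each term of the boundary equation converges strongly in $L^2$. In general the boundary graph has to be augmented by the constraint inherited from the bulk. We give a necessary and sufficient condition, involving only the effective domains, for this correction to be absent. The error is of order $\kappa^{1/2+s}$ if the boundary source has $s\in[0,1/2]$ space derivatives in $L^2$, and all these exponents are optimal.
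\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cahn--Hilliard system with a dynamic boundary condition, and its behavior when the diffusion along the boundary is switched off. We determine the sense in which the limit problem is solved, and the speed of convergence, for an arbitrary pair of bulk and boundary potentials.

The Cahn--Hilliard system \cite{CH58} models phase separation in a binary mixture. Dynamic boundary conditions account for the interaction of the mixture with the walls; see the survey \cite{Wu22}.

Fix $T>0$, $\tau\in[0,1]$ and a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, with smooth boundary $\G$ and outer normal $\boldsymbol\nu$. Put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\G$. The equations for the order parameter $u$, its trace $u_\G$ and the chemical potential $\mu$ are
\begin{align}
&\dt u-\Delta\mu=0\quad\text{in }Q,\qquad \dn\mu=0\quad\text{on }\Sigma,\label{i1}\\
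&\mu=\tau\dt u-\Delta u+\xi+\pi(u)-g,\quad \xi\in\beta(u)\quad\text{in }Q,\label{i2}\\
&\dt u_\G+\dn u-\kappa\Delta_\G u_\G+\xi_\G+\pi_\G(u_\G)=g_\G\quad\text{on }\Sigma,\label{i3}\\
&\xi_\G\in\beta_\G(u_\G)\quad\text{on }\Sigma,\label{i4}
\end{align}
with $u(0)=u_0$. Here $\Delta_\G$ is the Laplace--Beltrami operator, $\pi,\pi_\G$ are Lipschitz functions, and $\beta,\beta_\G$ are maximal monotone graphs. The regular, logarithmic and double obstacle potentials correspond to
\begin{equation}\label{graphs}
\beta_{\rm reg}(r)=r^3,\qquad \beta_{\rm log}(r)=\ln\frac{1+r}{1-r},\qquad \beta_{\rm obs}=\partial I_{[-1,1]},
\end{equation}
where $I_K$ denotes the indicator function of $K$ in the sense of convex analysis.

Let us review what is known. Following \cite{CC13,CGS14}, it is customary to assume that the boundary graph dominates:
\begin{equation}\label{dom}
D(\beta_\G)\subseteq D(\beta),\qquad |\beta^\circ(r)|\le c_1|\beta_\G^\circ(r)|+c_0\quad\text{for all }r\in D(\beta_\G),
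\end{equation}
where $c_1\ge1$, $c_0>0$ and ${}^\circ$ denotes the minimal section. Under \eqref{dom}, Colli and Fukao \cite[Theorem~2.1]{CF20} proved that the solutions converge weakly as $\kappa\searrow0$; see also Scarpa \cite{Sca19}. In their limit problem $\dn u$ and $\xi_\G$ take values in $H^{-1/2}(\G)$, and \eqref{i4} holds in a generalized sense. They recover \eqref{i3}--\eqref{i4} almost everywhere when each graph dominates the other \cite[Theorem~5.1]{CF20}, and they give no rate. The same limit was later studied for boundary conditions of Cahn--Hilliard type in \cite{CFS22a,CFS22b,LW25,CF25}. In particular, Colli, Fukao and Scarpa \cite{CFS22a} obtained an error of order $\kappa^{1/2}$ for their model, again for graphs of the same growth. For a related transmission problem with surface diffusion, the recent paper \cite{CFL26} imposes a domination condition on the convex potentials instead of the graphs.

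Without \eqref{dom}, the problem with $\kappa>0$, a singular bulk potential and a regular boundary potential was treated in \cite{GMS09} under a sign condition, and by Miranville and Zelik \cite{MZ10} without it. The latter authors constructed variational solutions and showed by a one-dimensional example that these may violate the boundary condition. They also proved that no violation occurs if the bulk potential blows up at the pure phases.

Here we assume no relation between the graphs and prove the following.
\begin{itemize}
\item For every $\kappa\in[0,1]$ the problem is well posed, with \eqref{i3} holding almost everywhere, provided that $\beta_\G$ in \eqref{i4} is replaced by $\beta_\G+\partial I_{\overline{D(\beta)}}$ (Theorem~\ref{Twp}).
\item Every term of \eqref{i3} converges strongly in $L^2(\Sigma)$ as $\kappa\searrow0$. The error in $L^2(0,T;H^1(\Omega))$ is always $o(\kappa^{1/2})$, and it is $O(\kappa^{1/2+s})$ if $g_\G\in L^2(0,T;H^s(\G))$ with $s\le1/2$ (Theorem~\ref{Tconv}). Thus it is $O(\kappa)$ when there is no boundary source. These exponents cannot be improved (Theorem~\ref{Topt}).
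\item We characterize the pairs of graphs for which the original inclusion \eqref{i4} holds for all data (Theorem~\ref{Tincl}). Growth plays no role: $D(\beta_\G)\subseteq\overline{D(\beta)}$ is sufficient.
\end{itemize}
In particular, the generalized solutions of \cite[Theorem~2.1]{CF20} always have the regularity stated in \cite[Theorem~5.1]{CF20}.

The proofs rest on estimates for a stationary problem whose constants depend neither on $\kappa$ nor on the graphs. The key step is to subtract the solution of a nonlinear Dirichlet problem before testing with the boundary nonlinearity, so that the two graphs never have to be compared. We combine this with classical tools: monotone test functions and order preservation as in Brezis and Strauss \cite{BS73}, the Rellich identity \cite{Rel40}, and tangential differentiation, which was used for fixed $\kappa>0$ in \cite{MZ10}. For the existence theory of stationary problems with two graphs and $\kappa=0$, including the obstacle case, see \cite{AIMT08}.

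The results are stated in Section~2. Section~3 treats the stationary problem by approximation, and Section~4 applies it to the evolution problem. Section~5 gives conditions for $\xi\in L^2(Q)$ and proves the optimality of the rates. Two auxiliary lemmas are proved in the Appendix. The plan is as follows.
\begin{itemize}
\item[1.] Introduction
\item[2.] Notation and main results
 \begin{itemize}
 \item[2.1.] Well-posedness for $\kappa\in[0,1]$
 \item[2.2.] Convergence theorem and error estimate
 \item[2.3.] The inclusion on the boundary
 \end{itemize}
\item[3.] The stationary problem and its approximate solutions
 \begin{itemize}
 \item[3.1.] Uniform estimates
 \item[3.2.] Proof of Proposition~\ref{Pell}
 \item[3.3.] Proof of Proposition~\ref{Pcont}
 \end{itemize}
\item[4.] Proof of main theorems
 \begin{itemize}
 \item[4.1.] Proof of Theorem~\ref{Twp}
 \item[4.2.] Proof of Theorem~\ref{Tconv}
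 \item[4.3.] Proof of Theorem~\ref{Tincl}
 \end{itemize}
\item[5.] Improvement in the bulk and optimality of the rates
\item[] Appendix
\end{itemize}

\section{Notation and main results}

We write
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad H_\G:=L^2(\G),\quad W_\G:=H^{1/2}(\G),\quad V_\G:=H^1(\G),
\]
and identify $H$ and $H_\G$ with their duals. We set $Y:=H$ if $\tau>0$ and $Y:=V$ if $\tau=0$. The trace of $z\in V$ is $z_\G$, and its mean value over $\Omega$ is $m(z)$. If $z\in V$ and $\Delta z\in L^1(\Omega)$, the statement $\dn z\in H_\G$ means that there is a function $\dn z\in H_\G$, necessarily unique, such that
\begin{equation}\label{green}
\int_\Omega\nabla z\cdot\nabla\varphi+\int_\Omega\Delta z\,\varphi=\int_\G\dn z\,\varphi_\G\quad\text{for all }\varphi\in V\cap L^\infty(\Omega).
\end{equation}

Fix $\rho\in C^\infty(\overline\Omega)$ with $0<\rho\le1$ in $\Omega$ and $\rho=\operatorname{dist}(\cdot,\G)$ near $\G$. Let $P$ be the harmonic extension operator, which is bounded from $H_\G$ to $H$ and from $W_\G$ to $V$. Its adjoint is $P^*\zeta(y)=\int_\Omega p(x,y)\zeta(x)\,dx$, where $p>0$ is the Poisson kernel. The Dirichlet-to-Neumann map $\Lambda:=\dn P$ satisfies
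\begin{equation}\label{dtn}
\int_\Omega\nabla z\cdot\nabla P\psi=\langle\Lambda z_\G,\psi\rangle_{W_\G^*,W_\G}\quad\text{for all }z\in V,\ \psi\in W_\G .
\end{equation}
It is an elliptic pseudodifferential operator of order one \cite[Chapter~7, \S11]{Tay}. Hence it is bounded from $H^{1+r}(\G)$ to $H^r(\G)$, and $\|\psi\|_{H_\G}+\|\Lambda\psi\|_{H_\G}$ is an equivalent norm on $V_\G$.

For general graphs $\xi$ need not be square integrable (see Section~5). We therefore use the Banach space $Z$ of measurable functions on $\Omega$ for which
\[
\|\zeta\|_Z:=\|\rho^{1/2}\zeta\|_H+\bigl\|P^*|\zeta|\bigr\|_{H_\G}<\infty .
\]
Since $P1=1$, we have continuous embeddings $H\subset Z\subset L^1(\Omega)$. We also set
\[
X:=\{z\in V:\ z_\G\in V_\G,\ \Delta z\in Z\},\qquad \|z\|_X:=\|z\|_V+\|z_\G\|_{V_\G}+\|\Delta z\|_Z .
\]
By Lemma~\ref{LX}, this norm controls $\|z\|_{H^{3/2}(\Omega)}$ and $\|\dn z\|_{H_\G}$.

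Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\beta=\partial\hb$ and $\beta_\G=\partial\hb_\G$, where $\hb,\hb_\G:\R\to[0,+\infty]$ are convex, lower semicontinuous and vanish at $0$.
\item[(A2)] $\pi,\pi_\G:\R\to\R$ are Lipschitz continuous.
\item[(A3)] $u_0\in V$ has trace $u_{0\G}\in V_\G$, $\hb(u_0)\in L^1(\Omega)$, $\hb_\G(u_{0\G})\in L^1(\G)$, and $m_0:=m(u_0)\in\interior D(\beta)$.
\item[(A4)] $g_\G\in L^2(0,T;H_\G)$, and $g\in L^2(0,T;Y)$ or $g\in H^1(0,T;H)$.
\end{itemize}
These are the assumptions of \cite{CF20}, with \eqref{dom} deleted and with the condition $m_0\in\interior D(\beta_\G)$ relaxed. Finally, we put
\[
K:=\overline{D(\beta)},\qquad \gamma:=\beta_\G+\partial I_K .
\]

\subsection{Well-posedness for $\kappa\in[0,1]$}
A \emph{solution of} $({\rm P})_\kappa$ is a quintuplet $(u,\mu,\xi,u_\G,\xi_\G)$, where $u_\G$ is the trace of $u$, with the regularity
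\begin{gather}
u\in H^1(0,T;Y^*)\cap L^\infty(0,T;V),\quad \mu\in L^2(0,T;V),\quad u_\G\in H^1(0,T;H_\G),\label{reg}\\
\xi\in L^1(Q),\quad \kappa u_\G\in L^2(0,T;H^2(\G)),\quad \dn u,\ \xi_\G\in L^2(0,T;H_\G),\notag
\end{gather}
such that $\Delta u\in L^1(Q)$, \eqref{i2} and \eqref{i3} hold almost everywhere, and
\begin{gather}
\langle\dt u,z\rangle_{V^*,V}+\int_\Omega\nabla\mu\cdot\nabla z=0\quad\text{for all }z\in V,\text{ a.e.\ in }(0,T),\qquad u(0)=u_0,\label{weak}\\
\xi_\G\in\gamma(u_\G)\quad\text{a.e.\ on }\Sigma.\label{incl}
\end{gather}
By \eqref{reg}, $u$ is weakly continuous in $V$, so that $u_\G(0)=u_{0\G}$. By \eqref{i2}, $u$ and hence $u_\G$ take values in $K$. Therefore \eqref{i4} implies \eqref{incl}.

\begin{theorem}\label{Twp}
Assume {\rm(A1)--(A4)}. For every $\kappa\in[0,1]$, problem $({\rm P})_\kappa$ has a solution. The functions $u$, $\xi_\G$, $\nabla\mu$ and $\mu-\xi$ are unique, and so are $\mu$ and $\xi$ if $\beta(m_0)$ is a singleton. Every solution satisfies $u\in C([0,T];V)$ and
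\begin{multline}\label{unif}
\|u\|_{H^1(0,T;Y^*)\cap C([0,T];V)\cap L^2(0,T;X)}+\|\mu\|_{L^2(0,T;V)}+\|\xi\|_{L^2(0,T;Z)}\\
+\|u_\G\|_{H^1(0,T;H_\G)}+\|\xi_\G\|_{L^2(0,T;H_\G)}+\|\hb(u_\G)\|_{L^1(\Sigma)}\le C,
\end{multline}
with $C$ independent of $\kappa$.
\end{theorem}

Note that the last term of \eqref{unif} contains the \emph{bulk} potential. The condition on $\beta(m_0)$ cannot be omitted: if $\hb(r)=|r|$ and $\pi$, $\pi_\G$ and the data vanish, then $u=0$ and $\mu=\xi$ may be any constant in $[-1,1]$.

\subsection{Convergence theorem and error estimate}
We measure the error in the norm
\[
\|z\|_{\mathcal E}:=\|z\|_{C([0,T];Y^*)}+\|z\|_{L^2(0,T;V)}+\|z_\G\|_{C([0,T];H_\G)},
\]
and the regularity of $g_\G$ by the modulus
\[
\omega(\kappa):=\sqrt\kappa+\inf_{k\in L^2(0,T;W_\G)}\Bigl\{\|g_\G-k\|_{L^2(0,T;H_\G)}+\sqrt\kappa\,\|k\|_{L^2(0,T;W_\G)}\Bigr\}.
\]
By density, $\omega(\kappa)\to0$ as $\kappa\searrow0$.

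\begin{theorem}\label{Tconv}
Assume {\rm(A1)--(A4)}. Let $(u_\kappa,\mu_\kappa,\xi_\kappa,u_{\G,\kappa},\xi_{\G,\kappa})$ solve $({\rm P})_\kappa$ for $\kappa\in(0,1]$, and let $(u,\mu,\xi,u_\G,\xi_\G)$ solve $({\rm P})_0$. Then, with $C$ independent of $\kappa$,
\begin{equation}\label{rate}
\|u_\kappa-u\|_{\mathcal E}\le C\sqrt\kappa\,\omega(\kappa)=o(\kappa^{1/2}).
\end{equation}
In particular,
\begin{equation}\label{rates}
\|u_\kappa-u\|_{\mathcal E}\le C\kappa^{1/2+s}\quad\text{if }g_\G\in L^2(0,T;H^s(\G)),\ 0\le s\le1/2 .
\end{equation}
Moreover, under {\rm(A1)--(A4)} alone, the following strong convergences hold as $\kappa\searrow0$:
\begin{align*}
&u_\kappa\to u&&\text{in }H^1(0,T;Y^*)\cap C([0,T];V)\cap L^2(0,T;X),\\
&u_{\G,\kappa}\to u_\G&&\text{in }H^1(0,T;H_\G)\cap C([0,T];W_\G)\cap L^2(0,T;V_\G),\\
&\dn u_\kappa\to\dn u,\quad\xi_{\G,\kappa}\to\xi_\G&&\text{in }L^2(0,T;H_\G),\\
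&\kappa\Delta_\G u_{\G,\kappa}\to0&&\text{in }L^2(0,T;H_\G),\\
&\nabla\mu_\kappa\to\nabla\mu&&\text{in }L^2(0,T;H^d),\\
&\mu_\kappa-\xi_\kappa\to\mu-\xi&&\text{in }L^2(0,T;Z).
\end{align*}
If $\beta(m_0)$ is a singleton, then also $\mu_\kappa\to\mu$ in $L^2(0,T;V)$ and $\xi_\kappa\to\xi$ in $L^2(0,T;Z)$.
\end{theorem}

Under \eqref{dom}, and also for the three bulk graphs in \eqref{graphs}, the space $Z$ can be replaced by $H$; see Theorem~\ref{TH}.

\subsection{The inclusion on the boundary}
It remains to decide when \eqref{incl} reduces to \eqref{i4}. Let $D(\hb):=\{r:\hb(r)<\infty\}$ and consider the following condition.
\begin{itemize}
\item[(C)] If $D(\hb)$ has a largest element $b$, then $D(\beta_\G)\subseteq(-\infty,b]$. If $D(\hb)$ has a smallest element $a$, then $D(\beta_\G)\subseteq[a,+\infty)$.
\end{itemize}
It holds if $D(\beta_\G)\subseteq K$, in particular under \eqref{dom}. It holds for every $\beta_\G$ if $D(\hb)$ is open.

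\begin{theorem}\label{Tincl}
Assume {\rm(A1)}, {\rm(A2)} and $\interior D(\beta)\ne\emptyset$, and let $\kappa\in[0,1]$. The solutions of $({\rm P})_\kappa$ satisfy $\xi_\G\in\beta_\G(u_\G)$ a.e.\ on $\Sigma$ for all data obeying {\rm(A3)--(A4)} if and only if {\rm(C)} holds.
\end{theorem}

\section{The stationary problem and its approximate solutions}

In this section we assume only (A1), and the positive constants $c,C$ depend only on $\Omega$. For $\kappa\in[0,1]$ and $z\in V$ let
\[
\Phi_\kappa(z):=\frac12\|z\|_V^2+\int_\Omega\hb(z)+\int_\G\hb_\G(z_\G)+\frac\kappa2\int_\G|\nabla_\G z_\G|^2 .
\]
The last term is omitted if $\kappa=0$, and equals $+\infty$ if $\kappa>0$ and $z_\G\notin V_\G$. Each term is convex and lower semicontinuous on $V$. For $(f,h)\in H\times H_\G$, let $v=S_\kappa(f,h)$ be the unique minimizer of $\Phi_\kappa(z)-(f,z)_H-(h,z_\G)_{H_\G}$. It is characterized by
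\begin{equation}\label{vi}
\Phi_\kappa(v)+(f,z-v)_H+(h,z_\G-v_\G)_{H_\G}\le\Phi_\kappa(z)\quad\text{for all }z\in V .
\end{equation}
By strong convexity, the functions $v_i=S_\kappa(f_i,h_i)$, $i=1,2$, satisfy
\begin{equation}\label{mono}
\|v_1-v_2\|_V^2\le(f_1-f_2,v_1-v_2)_H+(h_1-h_2,(v_1-v_2)_\G)_{H_\G}.
\end{equation}

\begin{proposition}\label{Pell}
Let $\kappa\in[0,1]$ and $v\in V$. Then $v=S_\kappa(f,h)$ if and only if $\kappa v_\G\in H^2(\G)$ and there exist $\xi\in L^1(\Omega)$ and $\xi_\G\in H_\G$ such that
\begin{align}
-\Delta v+v+\xi&=f,\quad\xi\in\beta(v)\quad\text{a.e.\ in }\Omega,\label{e1}\\
\dn v-\kappa\Delta_\G v_\G+\xi_\G&=h,\quad\xi_\G\in\gamma(v_\G)\quad\text{a.e.\ on }\G,\label{e2}
\end{align}
with $\Delta v\in L^1(\Omega)$ and $\dn v\in H_\G$. In this case, setting $N:=\|f\|_H+\|h\|_{H_\G}$, we have
\begin{equation}\label{e3}
\|v\|_X+\|\xi\|_Z+\|\xi_\G\|_{H_\G}+\|\kappa\Delta_\G v_\G\|_{H_\G}+\|\hb(v_\G)\|_{L^1(\G)}^{1/2}\le CN
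\end{equation}
and, if $\kappa>0$,
\begin{equation}\label{e4}
\kappa\|\Delta_\G v_\G\|_{H_\G}^2+c\|\Delta_\G v_\G\|_{W_\G^*}^2\le(h,-\Delta_\G v_\G)_{H_\G}+CN^2 .
\end{equation}
\end{proposition}

\begin{proposition}\label{Pcont}
The map $S_0:H\times H_\G\to X$ is continuous.
\end{proposition}

For $\e\in(0,1]$, let $\beta_\e,\beta_{\G,\e}$ be the Yosida approximations of the two graphs \cite{Bre73}. They are nondecreasing, Lipschitz continuous and vanish at $0$, and their primitives $\hb_\e,\hb_{\G,\e}$ increase to $\hb,\hb_\G$ as $\e\searrow0$. Let $S_\kappa^\e$ be the corresponding solution map. We put $h_\e:=h$ if $\kappa>0$ and $h_\e:=\exp(\e\Delta_\G)h$ if $\kappa=0$. Then $v_\e:=S^\e_\kappa(f,h_\e)$ solves
\begin{equation}\label{ea}
\begin{aligned}
-\Delta v_\e+v_\e+\beta_\e(v_\e)&=f&&\text{in }\Omega,\\
\dn v_\e-\kappa\Delta_\G v_{\e,\G}+\beta_{\G,\e}(v_{\e,\G})&=h_\e&&\text{on }\G .
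\end{aligned}
\end{equation}
Linear regularity theory gives $v_\e\in H^2(\Omega)$ and $\kappa v_{\e,\G}\in H^2(\G)$. Indeed, $\Delta v_\e\in H$, and if $\kappa=0$ then $\dn v_\e\in W_\G$. If $\kappa>0$, then $v_{\e,\G}\in V_\G$, so that $\dn v_\e\in H_\G$ and hence $v_{\e,\G}\in H^2(\G)$.

\subsection{Uniform estimates}
In this subsection we write $v$ for $v_\e$. Testing \eqref{ea} by $v$ and using $\hb_\e(r)\le r\beta_\e(r)$, we get
\begin{equation}\label{basic}
\|v\|_V^2+\int_\Omega\hb_\e(v)\le CN^2 .
\end{equation}

\begin{lemma}\label{L1}
We have $\|\beta_{\G,\e}(v_\G)\|_{H_\G}\le CN$.
\end{lemma}

\begin{proof}
Let $w\in H^1_0(\Omega)$ solve $-\Delta w+w+\beta_\e(w)=f$. Testing by $\beta_\e(w)$ gives $\|\beta_\e(w)\|_H\le\|f\|_H$. Hence $\|w\|_{H^2(\Omega)}+\|\dn w\|_{H_\G}\le CN$. We test the difference of the equations for $v$ and $w$ by $\beta_{\G,\e}(v-w)$, whose trace is $\beta_{\G,\e}(v_\G)$:
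\begin{align*}
\int_\G\dn(v-w)\,\beta_{\G,\e}(v_\G)&=\int_\Omega\beta_{\G,\e}'(v-w)|\nabla(v-w)|^2\\
&\quad+\int_\Omega\bigl(v-w+\beta_\e(v)-\beta_\e(w)\bigr)\beta_{\G,\e}(v-w).
\end{align*}
Both factors in the last integral have the sign of $v-w$, so the right-hand side is nonnegative. Also $(-\kappa\Delta_\G v_\G,\beta_{\G,\e}(v_\G))_{H_\G}\ge0$. Multiplying the boundary equation by $\beta_{\G,\e}(v_\G)$, we therefore obtain $\|\beta_{\G,\e}(v_\G)\|_{H_\G}\le\|h_\e-\dn w\|_{H_\G}\le CN$.
\end{proof}

\begin{lemma}\label{L2}
We have $\|\dn v\|_{H_\G}+\|\kappa\Delta_\G v_\G\|_{H_\G}\le CN$. If $\kappa>0$, then $v=v_\e$ satisfies \eqref{e4}.
\end{lemma}

\begin{proof}
By Lemma~\ref{L1}, $\|\dn v-\kappa\Delta_\G v_\G\|_{H_\G}\le CN$, which settles the case $\kappa=0$. If $\kappa>0$, Lemma~\ref{Ltan} with $\alpha(r)=r+\beta_\e(r)$ and \eqref{basic} give
\begin{equation}\label{cross}
(\dn v,-\Delta_\G v_\G)_{H_\G}\ge c\|\Delta_\G v_\G\|_{W_\G^*}^2-CN^2 .
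\end{equation}
The first claim follows by expanding $\|\dn v-\kappa\Delta_\G v_\G\|_{H_\G}^2$. For the second, multiply the boundary equation by $-\Delta_\G v_\G$, and use \eqref{cross} and the monotonicity of $\beta_{\G,\e}$.
\end{proof}

\begin{lemma}\label{L3}
We have $\|v_\G\|_{V_\G}^2+\int_\G\hb_\e(v_\G)\le CN^2$.
\end{lemma}

\begin{proof}
The field $\boldsymbol n:=-\nabla\rho$ equals $\boldsymbol\nu$ on $\G$. Multiplying the bulk equation by $\boldsymbol n\cdot\nabla v$ and integrating by parts, we obtain the Rellich identity
\begin{align*}
\int_\G\Bigl(\frac12|\nabla_\G v_\G|^2+\hb_\e(v_\G)\Bigr)
&=\frac12\int_\G|\dn v|^2+\int_\Omega\Bigl(\frac12|\nabla v|^2+\hb_\e(v)\Bigr)\dv\boldsymbol n\\
&\quad-\int_\Omega(D\boldsymbol n\,\nabla v)\cdot\nabla v+\int_\Omega(f-v)\,\boldsymbol n\cdot\nabla v .
\end{align*}
The right-hand side is at most $CN^2$ by \eqref{basic} and Lemma~\ref{L2}.
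\end{proof}

\begin{lemma}\label{L4}
We have $\|\beta_\e(v)\|_Z+\|v\|_X\le CN$.
\end{lemma}

\begin{proof}
We test the bulk equation by $\rho\beta_\e(v)$ and drop two nonnegative terms:
\[
\int_\Omega\rho\,\beta_\e(v)\bigl(\beta_\e(v)-f\bigr)\le-\int_\Omega\nabla\rho\cdot\nabla\hb_\e(v)=\int_\G\hb_\e(v_\G)+\int_\Omega\hb_\e(v)\Delta\rho .
\]
By \eqref{basic} and Lemma~\ref{L3}, $\|\rho^{1/2}\beta_\e(v)\|_H\le CN$.

Next, let $0\le\psi\in C^\infty(\G)$. We test by $v(v^2+\delta)^{-1/2}P\psi$, drop the nonnegative terms not containing $\beta_\e$, and let $\delta\searrow0$. In view of \eqref{dtn}, this gives
\[
\int_\Omega|\beta_\e(v)|P\psi\le\int_\Omega|f|P\psi+\int_\G\bigl(|\dn v|-\Lambda|v_\G|\bigr)\psi\le CN\|\psi\|_{H_\G}.
\]
Here we used Lemmas~\ref{L2} and \ref{L3}, and the fact that $|v_\G|$ and $v_\G$ have the same norm in $V_\G$. Thus $\|P^*|\beta_\e(v)|\|_{H_\G}\le CN$. The bound in $X$ now follows from \eqref{ea}.
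\end{proof}

\subsection{Proof of Proposition~\ref{Pell}}
\emph{Step 1: solutions are minimizers.} Assume \eqref{e1}--\eqref{e2} and let $\Phi_\kappa(z)<\infty$. Then $z$ and $z_\G$ take values in $K$, so that $\xi_\G(z_\G-v_\G)\le\hb_\G(z_\G)-\hb_\G(v_\G)$. Put $\theta_n:=\min\{1,n/|z-v|\}$. The truncations $\varphi_n:=\theta_n(z-v)$ are admissible in \eqref{green}, converge to $z-v$ in $V$, and satisfy $\xi\varphi_n\le\theta_n(\hb(z)-\hb(v))$. We test \eqref{e1} by $\varphi_n$, insert \eqref{e2} and let $n\to\infty$. Monotone convergence and the convexity of the quadratic terms yield \eqref{vi}.

\emph{Step 2: the limit $\e\searrow0$.} By Lemmas~\ref{L4} and \ref{LX}, $v_\e$ is bounded in $H^{3/2}(\Omega)$. Along a subsequence, $v_\e\to v$ strongly in $V$, and we have the weak convergences
\begin{gather*}
v_{\e,\G}\rightharpoonup v_\G\ \text{ in }V_\G,\qquad \kappa v_{\e,\G}\rightharpoonup\kappa v_\G\ \text{ in }H^2(\G),\qquad\rho^{1/2}\beta_\e(v_\e)\rightharpoonup\rho^{1/2}\xi\ \text{ in }H,\\
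\beta_{\G,\e}(v_{\e,\G})\rightharpoonup\eta\ \text{ in }H_\G,\qquad\dn v_\e\rightharpoonup q\ \text{ in }H_\G .
\end{gather*}
Demiclosedness, applied on compact subsets of $\Omega$ and on $\G$, gives $\xi\in\beta(v)$ and $\eta\in\beta_\G(v_\G)$ almost everywhere. Thus \eqref{e1} holds and $q-\kappa\Delta_\G v_\G+\eta=h$.

For $\psi\ge0$, lower semicontinuity on compact subsets of $\Omega$ gives $\int_\Omega|\xi|P\psi\le CN\|\psi\|_{H_\G}$. Hence $\|\xi\|_Z+\|v\|_X\le CN$, and $\dn v\in H_\G$ by Lemma~\ref{LX}. Set
\[
\sigma:=q-\dn v,\qquad\xi_\G:=\eta+\sigma .
\]
Then the equation in \eqref{e2} holds, and \eqref{e3}--\eqref{e4} follow by lower semicontinuity. For the last term in \eqref{e3}, use $\hb_\delta\le\hb_\e$ for $\e\le\delta$, and let first $\e$ and then $\delta$ tend to $0$.

\emph{Step 3: identification of $\sigma$.} Let $\varphi_\e\to\varphi$ in $V$, with $\varphi\in L^\infty(\Omega)$. By \eqref{ea}, \eqref{e1} and \eqref{green},
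\begin{equation}\label{defect}
\int_\Omega\beta_\e(v_\e)\varphi_\e\to(f,\varphi)_H+(q,\varphi_\G)_{H_\G}-(v,\varphi)_V=\int_\Omega\xi\varphi+\int_\G\sigma\varphi_\G .
\end{equation}
Take $\varphi_\e=\chi\tanh(v_\e-r)$, with $r\in D(\beta)$ and $\chi\ge0$ Lipschitz continuous. Since $(\beta_\e(v_\e)-\beta_\e(r))\varphi_\e\ge0$ and $\beta_\e(r)\to\beta^\circ(r)$, we find
\[
\int_\Omega\bigl(\xi-\beta^\circ(r)\bigr)\chi\tanh(v-r)+\int_\G\sigma\chi\tanh(v_\G-r)\ge0 .
\]
Replace $\chi$ by $\chi(1-\rho/\delta)^+$ and let $\delta\searrow0$. The first integral tends to $0$ because $\xi\in L^1(\Omega)$. As $\chi$ is arbitrary, $\sigma(v_\G-r)\ge0$ a.e.\ on $\G$. Letting $r$ range over a countable dense subset of $D(\beta)$, and recalling that $v_\G\in K$, we conclude that $\sigma\in\partial I_K(v_\G)$. This proves \eqref{e2}.

By Step~1, $v=S_\kappa(f,h)$, and the proof is complete. We record that the whole family $v_\e$ converges to $S_\kappa(f,h)$ in $V$. \qed

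\subsection{Proof of Proposition~\ref{Pcont}}
Let $\kappa=0$. By \eqref{e1}--\eqref{e2}, the functions $\xi$ and $\xi_\G$ are determined by $(f,h)$. We first show that they depend monotonically on the data.

Let $f\le\tilde f$ and $h\le\tilde h$. Then $h_\e\le\tilde h_\e$, and testing by $(v_\e-\tilde v_\e)^+$ gives $v_\e\le\tilde v_\e$. The Yosida terms are therefore ordered as well, and \eqref{defect} yields
\[
\int_\Omega(\tilde\xi-\xi)\varphi+\int_\G(\tilde\xi_\G-\xi_\G)\varphi\ge0\quad\text{for all }0\le\varphi\in C^\infty(\overline\Omega).
\]
The two measures are mutually singular, so $\xi\le\tilde\xi$ and $\xi_\G\le\tilde\xi_\G$. Since $v\le\tilde v$, the choice $\varphi=1$ in \eqref{green} gives
\begin{equation}\label{L1c}
\int_\Omega(\tilde\xi-\xi)+\int_\G(\tilde\xi_\G-\xi_\G)\le\int_\Omega(\tilde f-f)+\int_\G(\tilde h-h).
\end{equation}

Now let $(f_n,h_n)\to(f,h)$, with solutions $(v_n,\xi_n,\xi_{\G,n})$. It suffices to argue along a subsequence. We may thus assume that $F_n:=\sum_{j\ge n}|f_j-f|$ and $G_n:=\sum_{j\ge n}|h_j-h|$ belong to $H$ and $H_\G$ and tend to $0$ there. Let $\xi_n^\pm,\xi_{\G,n}^\pm$ correspond to the data $(f\pm F_n,h\pm G_n)$. Then
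\[
|\xi_n-\xi|\le\xi_n^+-\xi_n^-,\qquad|\xi_{\G,n}-\xi_\G|\le\xi_{\G,n}^+-\xi_{\G,n}^- .
\]
The right-hand sides decrease with $n$, belong to $Z$ and $H_\G$, and tend to $0$ almost everywhere by \eqref{L1c}. Dominated convergence, applied twice for the term containing $P^*$, shows that $\xi_n\to\xi$ in $Z$ and $\xi_{\G,n}\to\xi_\G$ in $H_\G$. Moreover, $v_n\to v$ in $V$ by \eqref{mono}. Hence $\Delta v_n\to\Delta v$ in $Z$ and $\dn v_n\to\dn v$ in $H_\G$, and Lemma~\ref{LX} gives $v_n\to v$ in $X$. \qed

\section{Proof of main theorems}

From now on, constants may depend on $\tau$, the nonlinearities and the data, but not on $\kappa$. Given $(u,\mu)$ satisfying \eqref{reg} and \eqref{weak}, we have $m(u)\equiv m_0$, and we put
\begin{equation}\label{fh}
f:=\mu-\tau\dt u+g+u-\pi(u),\qquad h:=g_\G-\dt u_\G-\pi_\G(u_\G).
\end{equation}
By Proposition~\ref{Pell}, $(u,\mu)$ extends to a solution of $({\rm P})_\kappa$ if and only if
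\begin{equation}\label{slice}
u(t)=S_\kappa\bigl(f(t),h(t)\bigr)\quad\text{for a.a.\ }t\in(0,T).
\end{equation}
Indeed, the required integrability in time follows from \eqref{e3}. As for measurability, $\kappa\Delta_\G u_\G$ is measurable in $H_\G$ by Pettis' theorem, so $u=S_0(f,h+\kappa\Delta_\G u_\G)$ is measurable in $X$ by Proposition~\ref{Pcont}.

By (A4) we can write $g=g_1+g_2$ with $g_1\in L^2(0,T;Y)$ and $g_2\in H^1(0,T;H)$.

\begin{lemma}\label{Len}
Every solution of $({\rm P})_\kappa$ satisfies $u\in C([0,T];V)$ and, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\Phi_\kappa(u(t))+\int_0^t\Bigl(\|\nabla\mu\|_H^2+\tau\|\dt u\|_H^2+\|\dt u_\G\|_{H_\G}^2\Bigr)=\Phi_\kappa(u_0)+R(t),
\end{equation}
where the term with $\tau$ is omitted if $\tau=0$, and
\begin{align*}
R(t)&:=\int_0^t\Bigl(\langle\dt u,g_1+u-\pi(u)\rangle_{Y^*,Y}+(g_\G-\pi_\G(u_\G),\dt u_\G)_{H_\G}-(\dt g_2,u)_H\Bigr)\\
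&\quad+(g_2(t),u(t))_H-(g_2(0),u_0)_H .
\end{align*}
The norms corresponding to \eqref{reg}, and the norm of $(f,h)$ in $L^2(0,T;H\times H_\G)$, are bounded independently of $\kappa$. The same bounds hold, independently of $\e$, if the graphs are replaced by $\beta_\e,\beta_{\G,\e}$.
\end{lemma}

\begin{proof}
Let $\Psi(t):=\Phi_\kappa(u(t))-(g_2(t),u(t))_H$. This function is lower semicontinuous, and it is integrable by \eqref{vi} with $z=0$. Note that $f-g_2\in L^2(0,T;Y)$. For a.a.\ $s$ and all $t$, \eqref{vi} gives
\begin{equation}\label{chain}
\begin{aligned}
\Psi(t)-\Psi(s)&\ge\langle u(t)-u(s),(f-g_2)(s)\rangle_{Y^*,Y}+(h(s),u_\G(t)-u_\G(s))_{H_\G}\\
&\quad-(g_2(t)-g_2(s),u(t))_H .
\end{aligned}
\end{equation}
Taking $t=s\pm\delta$, dividing by $\delta$ and letting $\delta\searrow0$, we obtain
\[
\Psi'=\langle\dt u,f-g_2\rangle_{Y^*,Y}+(h,\dt u_\G)_{H_\G}-(\dt g_2,u)_H
\]
in the sense of distributions. Hence $\Psi$ agrees almost everywhere with an absolutely continuous function $\widetilde\Psi$, and $\Psi\le\widetilde\Psi$ everywhere by lower semicontinuity. For the reverse inequality, average \eqref{chain} over $s$ in an interval $I\ni t$. The average of the right-hand side is bounded in modulus by
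\[
\|\dt u\|_{L^2(I;Y^*)}\|f-g_2\|_{L^2(I;Y)}+\|\dt u_\G\|_{L^2(I;H_\G)}\|h\|_{L^2(I;H_\G)}+\|u(t)\|_H\|\dt g_2\|_{L^1(I;H)},
\]
which tends to $0$ with $|I|$. So $\Psi=\widetilde\Psi$ on $[0,T]$. Since $\langle\dt u,\mu\rangle=-\|\nabla\mu\|_H^2$, this proves \eqref{energy}.

The function $\Phi_\kappa(u(\cdot))$ is thus continuous, while each of its summands is lower semicontinuous. Hence $\|u(\cdot)\|_V$ is continuous and $u\in C([0,T];V)$.

By \eqref{weak}, $\|\dt u\|_{V^*}\le\|\nabla\mu\|_H$, so the integrand on the left of \eqref{energy} controls $\|\dt u\|_{Y^*}^2$. The inequalities of Young, Gronwall and Poincar\'e now give all the stated bounds, except the one for $m(\mu)$.

To bound $m(\mu)$, choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $m(\chi)$ close to $1$, and $\delta>0$ small, so that $(m_0\pm\delta)/m(\chi)\in D(\beta)$. The functions $z_\pm:=(m_0\pm\delta)\chi/m(\chi)$ satisfy $\Phi_\kappa(z_\pm)=\Phi_0(z_\pm)<\infty$ and $m(z_\pm-u)=\pm\delta$. Using them in \eqref{vi}, together with the bound for $u$ in $L^\infty(0,T;V)$, we get
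\begin{equation}\label{mean}
|m(\mu)|\le C\bigl(1+\|f-m(\mu)\|_H+\|h\|_{H_\G}\bigr)\quad\text{a.e.\ in }(0,T).
\end{equation}
The right-hand side is already bounded in $L^2(0,T)$.

The graphs entered these bounds only through $\Phi_1(u_0)$ and $\Phi_0(z_\pm)$, which do not increase under Yosida approximation.
\end{proof}

The next lemma is the argument of \cite[Theorem~2.2]{CF20}, with a weaker norm on the data.

\begin{lemma}\label{Ldep}
Let $u_1,u_2$ be the first components of two solutions of $({\rm P})_\kappa$ with the same $u_0$ and $g$, and with boundary sources $g_{\G,1},g_{\G,2}$. Then
\[
\|u_1-u_2\|_{\mathcal E}\le C\|g_{\G,1}-g_{\G,2}\|_{L^2(0,T;W_\G^*)}.
\]
\end{lemma}

\begin{proof}
The function $e:=u_1-u_2$ has zero mean. Let $\mathcal N$ be the inverse of $-\Delta$ with Neumann conditions on functions of zero mean. On these, $\|e\|_*:=\|\nabla\mathcal Ne\|_H$ is equivalent to the norm of $V^*$. By \eqref{weak}, $(\mu_1-\mu_2,e)_H=-\frac12\frac d{dt}\|e\|_*^2$. Hence \eqref{mono} and \eqref{fh} give
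\[
\frac12\frac d{dt}\Bigl(\|e\|_*^2+\tau\|e\|_H^2+\|e_\G\|_{H_\G}^2\Bigr)+\|e\|_V^2\le C\Bigl(\|e\|_H^2+\|e_\G\|_{H_\G}^2+\|g_{\G,1}-g_{\G,2}\|_{W_\G^*}\|e\|_V\Bigr).
\]
Since $\|e\|_H^2\le\|e\|_*\|e\|_V$, we conclude by the inequalities of Young and Gronwall.
\end{proof}

\begin{lemma}\label{Lres}
For $\kappa\in(0,1]$, every solution of $({\rm P})_\kappa$ satisfies
\[
\|\kappa\Delta_\G u_\G\|_{L^2(0,T;H_\G)}\le C\omega(\kappa),\qquad\|\kappa\Delta_\G u_\G\|_{L^2(0,T;W_\G^*)}\le C\sqrt\kappa\,\omega(\kappa).
\]
\end{lemma}

\begin{proof}
Since $u_\G\in H^1(0,T;H_\G)\cap L^2(0,T;H^2(\G))$, estimate \eqref{e4} reads
\[
\frac12\frac d{dt}\|\nabla_\G u_\G\|_{H_\G}^2+\kappa\|\Delta_\G u_\G\|_{H_\G}^2+c\|\Delta_\G u_\G\|_{W_\G^*}^2\le\bigl(g_\G-\pi_\G(u_\G),-\Delta_\G u_\G\bigr)_{H_\G}+CN^2 .
\]
Here $N=\|f\|_H+\|h\|_{H_\G}$ is bounded in $L^2(0,T)$ by Lemma~\ref{Len}. For any $k\in L^2(0,T;W_\G)$, the scalar product is at most
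\[
\frac\kappa2\|\Delta_\G u_\G\|_{H_\G}^2+\frac1{2\kappa}\|g_\G-k\|_{H_\G}^2+\frac c2\|\Delta_\G u_\G\|_{W_\G^*}^2+C\|k-\pi_\G(u_\G)\|_{W_\G}^2,
\]
and $\|\pi_\G(u_\G)\|_{W_\G}\le C\|\pi_\G(u)\|_V\le C$. It remains to integrate in time, recalling that $u_{0\G}\in V_\G$, to multiply by $\kappa$, and to take the infimum over $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{Twp}}
Estimate \eqref{unif} follows from Lemma~\ref{Len} and \eqref{e3}. By Lemma~\ref{Ldep}, $u$ is unique, and the equations then determine $\nabla\mu$, $\mu-\xi$ and $\xi_\G$. The uniqueness of $\mu$ and $\xi$ is a consequence of the following observation.
\begin{itemize}
\item[(O)] Let $\beta(m_0)$ be a singleton, $v\in V$, $m(v)=m_0$ and $\lambda\in\R$. If $\xi\in\beta(v)$ and $\xi+\lambda\in\beta(v)$ a.e.\ in $\Omega$, then $\lambda=0$.
\end{itemize}
Indeed, otherwise $v$ takes its values in the countable set where $\beta$ is multivalued. Then $\nabla v=0$ almost everywhere, so $v\equiv m_0$, a contradiction.

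We turn to existence, first for $\kappa>0$. When both graphs are zero, $({\rm P})_\kappa$ has a solution under (A2)--(A4), by \cite[Proposition~2.1]{CF20} (see also \cite{CGS14}). Applying this result to the Lipschitz functions $\pi+\beta_\e$ and $\pi_\G+\beta_{\G,\e}$, we obtain a solution $(u^\e,\mu^\e)$ for the graphs $\beta_\e,\beta_{\G,\e}$. Thus $u^\e=S_\kappa^\e(f^\e,h^\e)$, with $f^\e,h^\e$ as in \eqref{fh}.

By Lemma~\ref{Len}, a subsequence converges weakly star in the spaces \eqref{reg} to a pair $(u,\mu)$ satisfying \eqref{weak}. By compactness \cite[Section~8, Corollary~4]{Sim87}, $(u^\e,u^\e_\G)\to(u,u_\G)$ in $C([0,T];H\times H_\G)$. Hence $(f^\e,h^\e)\rightharpoonup(f,h)$ in $L^2(0,T;H\times H_\G)$. By Subsection~3.2 and dominated convergence, $w^\e:=S^\e_\kappa(f,h)\to S_\kappa(f,h)$ in $L^2(0,T;V)$. Therefore \eqref{mono} gives
\[
\int_0^T\|u^\e-w^\e\|_V^2\le\int_0^T\Bigl((f^\e-f,u^\e-w^\e)_H+(h^\e-h,u_\G^\e-w_\G^\e)_{H_\G}\Bigr)\to0,
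\]
and \eqref{slice} follows.

For $\kappa=0$, note that the solutions just constructed satisfy
\begin{equation}\label{shift}
u_\kappa=S_0\bigl(f_\kappa,h_\kappa+\kappa\Delta_\G u_{\G,\kappa}\bigr)
\end{equation}
by Proposition~\ref{Pell}, and that $\kappa\Delta_\G u_{\G,\kappa}\to0$ in $L^2(0,T;H_\G)$ by Lemma~\ref{Lres}. The same compactness argument, with $S_0$ in place of $S_\kappa^\e$, shows that every weak star cluster point of $(u_\kappa,\mu_\kappa)$ as $\kappa\searrow0$ yields a solution of $({\rm P})_0$. \qed

\subsection{Proof of Theorem~\ref{Tconv}}
\emph{Step 1: the error estimate.} A solution of $({\rm P})_\kappa$ is a solution of $({\rm P})_0$ with the boundary source
\[
g_{\G,\kappa}:=g_\G+\kappa\Delta_\G u_{\G,\kappa}.
\]
Hence \eqref{rate} follows from Lemmas~\ref{Ldep} and \ref{Lres}.

If $g_\G\in L^2(0,T;H^s(\G))$ with $0\le s\le1/2$, let $k$ be its projection onto the eigenspaces of $1-\Delta_\G$ with eigenvalues at most $\kappa^{-2}$. Then
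\[
\|g_\G-k\|_{H_\G}+\sqrt\kappa\,\|k\|_{W_\G}\le C\kappa^s\|g_\G\|_{H^s(\G)}\quad\text{a.e.\ in }(0,T).
\]
So $\omega(\kappa)\le C\kappa^s$, which gives \eqref{rates}.

\emph{Step 2: convergence in the energy norms.} By \eqref{rate} and \eqref{unif}, $(u_\kappa,u_{\G,\kappa})\to(u,u_\G)$ in $C([0,T];H\times H_\G)$, and $\dt u_\kappa$, $\dt u_{\G,\kappa}$, $\nabla\mu_\kappa$ converge weakly to $\dt u$, $\dt u_\G$, $\nabla\mu$. Let $\kappa\searrow0$ along a sequence, and let $t_\kappa\to t$ in $[0,T]$. Then $u_\kappa(t_\kappa)\rightharpoonup u(t)$ in $V$.

We write \eqref{energy} at time $t_\kappa$ for $u_\kappa$, regarded as a solution of $({\rm P})_0$ with source $g_{\G,\kappa}$, and claim that $R_\kappa(t_\kappa)\to R(t)$. If $\Pi$ is a primitive of $r\mapsto r-\pi(r)$, then
\[
\int_0^{t_\kappa}\langle\dt u_\kappa,u_\kappa-\pi(u_\kappa)\rangle=\int_\Omega\bigl(\Pi(u_\kappa(t_\kappa))-\Pi(u_0)\bigr),
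\]
which converges to the corresponding expression for $u$. Every other term pairs a weakly convergent factor with a strongly convergent one, since $g_{\G,\kappa}\to g_\G$ in $L^2(0,T;H_\G)$ by Lemma~\ref{Lres}. This proves the claim.

The left-hand side of \eqref{energy} therefore converges to its value for $u$ at time $t$. Each of its summands is weakly lower semicontinuous, so each converges separately. In particular $u_\kappa(t_\kappa)\to u(t)$ in $V$, which proves the convergence in $C([0,T];V)$. The choice $t_\kappa=T$ gives the strong convergence in $L^2$ of $\nabla\mu_\kappa$, $\tau\dt u_\kappa$ and $\dt u_{\G,\kappa}$. By \eqref{weak}, $\dt u_\kappa\to\dt u$ in $L^2(0,T;Y^*)$ also when $\tau=0$.

\emph{Step 3: convergence in $L^2(0,T;X)$.} By Step~2 and Lemma~\ref{Lres},
\[
\bigl(f_\kappa-m(\mu_\kappa),\,h_\kappa,\,\kappa\Delta_\G u_{\G,\kappa}\bigr)\to\bigl(f-m(\mu),\,h,\,0\bigr)\quad\text{in }L^2(0,T;H\times H_\G\times H_\G).
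\]
It suffices to argue along a subsequence. We may thus assume that this convergence holds for a.a.\ $t$, with norms dominated by a function in $L^2(0,T)$. By \eqref{mean}, $|m(\mu_\kappa)|$ is dominated as well.

Fix such a $t$, and consider any further subsequence along which $m(\mu_\kappa(t))-m(\mu(t))$ converges, say to $\lambda$. By \eqref{shift} and Proposition~\ref{Pcont}, $u_\kappa(t)\to S_0(f(t)+\lambda,h(t))$ in $X$ along it. By Step~2 this limit equals $u(t)$, whatever $\lambda$ is. Hence $u_\kappa(t)\to u(t)$ in $X$ for a.a.\ $t$. By \eqref{e3} and dominated convergence, $u_\kappa\to u$ in $L^2(0,T;X)$. This gives the convergence of $u_{\G,\kappa}$ and $\dn u_\kappa$, and that of $\mu_\kappa-\xi_\kappa$ and $\xi_{\G,\kappa}$ follows from \eqref{i2} and \eqref{i3}.

Finally, $u(t)=S_0(f(t)+\lambda,h(t))$ implies $\xi(t)+\lambda\in\beta(u(t))$. If $\beta(m_0)$ is a singleton, then $\lambda=0$ by (O). Thus $m(\mu_\kappa)\to m(\mu)$ almost everywhere and in $L^2(0,T)$, and the last assertion follows. \qed

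\subsection{Proof of Theorem~\ref{Tincl}}
Assume (C). At almost every point of $\Sigma$ we have $\xi_\G=\eta+\sigma$ with $\eta\in\beta_\G(u_\G)$ and $\sigma\in\partial I_K(u_\G)$, and $u_\G\in D(\hb)$ by \eqref{unif}. If $\sigma>0$, then $u_\G=\max K$, so $u_\G$ is the largest element of $D(\hb)$. By (C) it is also the largest element of $D(\beta_\G)$. By maximality, $\beta_\G(u_\G)$ contains $[\eta,+\infty)$, and hence $\xi_\G$. The case $\sigma<0$ is symmetric.

For the converse we construct stationary solutions, in the spirit of the one-dimensional example of \cite{MZ10}. Suppose that $D(\hb)$ has a largest element $b$ and that $b\in D(\beta_\G)$. Fix $r_1\in\interior K$, and let $\phi:[0,\delta]\to[r_1,b]$ be the inverse of the function $r\mapsto\int_r^b(1+2\hb)^{-1/2}$. Since $\hb$ is absolutely continuous on $[r_1,b]$, the function $\phi$ is bi-Lipschitz, belongs to $W^{2,1}(0,\delta)$, and satisfies
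\[
\phi(0)=b,\qquad\phi'=-\bigl(1+2\hb(\phi)\bigr)^{1/2},\qquad\phi''=\beta^\circ(\phi)\quad\text{a.e.}
\]
Let $0\le\chi\le1$ be smooth, equal to $1$ near $\G$, and supported in a collar where $\rho=\operatorname{dist}(\cdot,\G)<\delta$. Put
\begin{equation}\label{example}
v:=r_1+\chi\,\bigl(\phi(\rho)-r_1\bigr),\qquad\xi:=\beta^\circ(v).
\end{equation}
Then $v\in C^1(\overline\Omega)\cap W^{2,1}(\Omega)\cap W^{2,\infty}_{\rm loc}(\Omega)$ and $r_1\le v<b$ in $\Omega$. On $\G$ we have $v_\G=b$ and $\dn v=(1+2\hb(b))^{1/2}$. Near $\G$ we have $-\Delta v+\xi=-\phi'(\rho)\Delta\rho$, so $-\Delta v+\xi\in L^\infty(\Omega)$.

For any constant $\xi_\G\ge\beta_\G^\circ(b)$, the data
\[
u_0:=v,\qquad g:=-\Delta v+\xi+\pi(v),\qquad g_\G:=\dn v+\xi_\G+\pi_\G(b)
\]
satisfy (A3)--(A4), and $(v,0,\xi,b,\xi_\G)$ solves $({\rm P})_\kappa$ for every $\kappa\in[0,1]$.

Now let (C) fail. By symmetry, we may assume that $D(\hb)$ has a largest element $b$ and that $D(\beta_\G)$ contains some $r_0>b$. Since $b\ge0$, we have $b\in D(\beta_\G)$, and the construction applies. Choosing $\xi_\G>\beta_\G^\circ(r_0)$, we have $\xi_\G\notin\beta_\G(b)$ by monotonicity. Since $u$ and $\xi_\G$ are unique, no solution with these data satisfies \eqref{i4}. \qed

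\section{Improvement in the bulk and optimality of the rates}

The function $\xi$ in \eqref{example} belongs to $H$ only if $\beta^\circ\in L^2(r_1,b)$. The pair $\beta(r)=r/\sqrt{1-r^2}$, $\beta_\G=\partial I_{[-1,1]}$ therefore shows that $\xi\in L^2(Q)$ can fail, even under (C) and for bounded data. This does not happen in the usual cases.

\begin{theorem}\label{TH}
Assume {\rm(A1)--(A4)}. Suppose either that \eqref{dom} holds, or that $\beta$ is one of the graphs \eqref{graphs} and $\beta_\G$ is arbitrary. Then Theorems~\ref{Twp} and \ref{Tconv} hold with $H$ in place of $Z$, also in the definition of $X$.
\end{theorem}

\begin{proof}
It suffices to supplement \eqref{e3} with the estimate
\begin{equation}\label{xiH}
\|\xi\|_H\le C\bigl(1+N+\|v\|_V^3\bigr).
\end{equation}
Indeed, the solutions are bounded in $L^\infty(0,T;V)$, and the dominated convergence arguments in Subsections~3.3 and 4.2 then apply in $H$.

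Under \eqref{dom} we have $|\beta_\e|\le c_1|\beta_{\G,\e}|+c_0$ on $\R$, by \cite[Lemma~A.1]{CF20}. Testing the bulk equation in \eqref{ea} by $\beta_\e(v_\e)$ gives
\[
\|\beta_\e(v_\e)\|_H^2\le(f,\beta_\e(v_\e))_H+(\dn v_\e,\beta_\e(v_{\e,\G}))_{H_\G},
\]
and \eqref{xiH} follows from Lemmas~\ref{L1} and \ref{L2}.

For $\beta_{\rm reg}$ we use the embedding $V\subset L^6(\Omega)$. For $\beta_{\rm obs}$ we note that $v\in H^2_{\rm loc}(\Omega)$. Hence $\Delta v=0$ a.e.\ on $\{|v|=1\}$, and $|\xi|\le|f-v|$.

For $\beta_{\rm log}$ and $\delta>0$, put
\[
z:=\frac{1-v+\delta}{\rho+\delta},\qquad\varphi:=(-\ln z)^+ .
\]
Since $z_\G\ge1$, we have $\varphi\in H_0^1(\Omega)\cap L^\infty(\Omega)$. From $-\nabla v=(\rho+\delta)\nabla z+z\nabla\rho$ we get
\[
\int_\Omega\nabla v\cdot\nabla\varphi\ge\int_{\{z<1\}}\nabla\rho\cdot\nabla z=\int_\Omega(1-z)^+\Delta\rho\ge-C .
\]
Where $\varphi>0$ we have $1-v<\rho\le1$, so that $\xi\ge\ln\frac{\rho}{1-v}\ge\varphi$. Testing \eqref{e1} by $\varphi$ thus gives $\|\varphi\|_H\le C(1+N)$. Letting $\delta\searrow0$, we obtain the same bound for $(\ln\frac\rho{1-v})^+$. Since
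\[
\xi^+\le\ln2+|\ln\rho|+\Bigl(\ln\frac\rho{1-v}\Bigr)^+
\]
and $\ln\rho\in H$, this bounds $\xi^+$. The negative part is treated symmetrically.
\end{proof}

We finish with a converse of \eqref{rates}, valid in every domain $\Omega$ and for every $\tau\in[0,1]$.

\begin{theorem}\label{Topt}
Assume {\rm(A2)--(A4)}, let $\beta=\beta_\G=0$, and put $E(\kappa):=\|u_\kappa-u\|_{L^2(0,T;V)}$.
\begin{itemize}
\item[(i)] If $\nabla_\G u_{0\G}\not\equiv0$, then $\liminf_{\kappa\searrow0}E(\kappa)/\kappa>0$.
\item[(ii)] Let $g_\G$ be independent of time, and let $E(\kappa)=O(\kappa^{1/2+s})$ for some $s\in(0,1/2]$. Then $g_\G\in H^r(\G)$ for all $r\in[0,s)$. If $s=1/2$, then $g_\G\in H^{1/2}(\G)$.
\end{itemize}
\end{theorem}

By (i), smoother data do not in general give an order higher than one. By (ii), the exponent in \eqref{rates} cannot be raised for any $s\in[0,1/2)$: take $g_\G\in H^s(\G)$ lying in no $H^r(\G)$ with $r>s$.

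\begin{proof}
Fix $\vartheta\in C_c^\infty(0,T)$ and write $\overline z:=\int_0^T\vartheta z\,dt$. Constants may now depend on $\vartheta$. Let $e:=u_\kappa-u$ and $y:=\overline{\mu_\kappa-\mu}$. Both $\overline e$ and $\overline{\dt e}=-\int_0^T\vartheta'e\,dt$ are bounded in $V$ by $CE(\kappa)$. By \eqref{weak}, $\|\nabla y\|_H\le CE(\kappa)$. Then \eqref{i2} gives $\|\Delta\overline e+m(y)\|_H\le CE(\kappa)$. Testing by a fixed function in $C_c^\infty(\Omega)$ with nonzero mean, we get $|m(y)|\le CE(\kappa)$. Hence $\|\Delta\overline e\|_H+\|\dn\overline e\|_{W_\G^*}\le CE(\kappa)$. The difference of the boundary equations now yields
\begin{equation}\label{inverse}
\|\overline u_{\G,\kappa}-\overline u_\G\|_{W_\G}+\kappa\|\Delta_\G\overline u_{\G,\kappa}\|_{W_\G^*}\le CE(\kappa).
\end{equation}

(i) If $E(\kappa)/\kappa\to0$ along a sequence, then \eqref{inverse} gives $\Delta_\G\overline u_\G=0$ for every $\vartheta$. By continuity, $\Delta_\G u_\G(t)=0$ for all $t\in[0,T]$. At $t=0$ this means that $\nabla_\G u_{0\G}=0$.

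(ii) Choose $\vartheta$ with integral $1$. By \eqref{inverse} and elliptic regularity on $\G$,
\[
\|\overline u_{\G,\kappa}-\overline u_\G\|_{H^{1/2}(\G)}\le C\kappa^{s+1/2},\qquad\|\overline u_{\G,\kappa}\|_{H^{3/2}(\G)}\le C\kappa^{s-1/2}.
\]
By interpolation, $\|\overline u_{\G,\kappa}-\overline u_{\G,\kappa/2}\|_{H^{1+r}(\G)}\le C\kappa^{s-r}$. Summing over $\kappa=2^{-j}$, we find $\overline u_\G\in H^{1+r}(\G)$ for $0\le r<s$. If $s=1/2$, the same holds for $r=1/2$ by weak compactness.

Since $\Delta\overline u\in H$, we have $\overline u-P\overline u_\G\in H^2(\Omega)$. Hence $\dn\overline u\in\Lambda\overline u_\G+W_\G\subset H^r(\G)$. Therefore
\[
g_\G=\dn\overline u-\int_0^T\vartheta'u_\G\,dt+\overline{\pi_\G(u_\G)}\in H^r(\G),
\]
because the last two terms belong to $W_\G$.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{a.\arabic{equation}}
\setcounter{equation}{0}

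The two lemmas below are variants of standard elliptic estimates. Their constants depend only on $\Omega$.

\begin{lemmaa}\label{LX}
Every $z\in X$ satisfies \eqref{green} with $\dn z=\Lambda z_\G+P^*\Delta z\in H_\G$. The expression $\|z\|_V+\|\dn z\|_{H_\G}+\|\Delta z\|_Z$ is an equivalent norm on $X$, and $X$ is continuously embedded in $H^{3/2}(\Omega)$.
\end{lemmaa}

\begin{proof}
Let $\varphi\in V\cap L^\infty(\Omega)$. The function $\varphi-P\varphi_\G\in H_0^1(\Omega)\cap L^\infty(\Omega)$ is the limit, in $V$ and almost everywhere, of a uniformly bounded sequence in $C_c^\infty(\Omega)$. So the left-hand side of \eqref{green} is unchanged when $\varphi$ is replaced by $P\varphi_\G$. Now \eqref{dtn} and Fubini's theorem give the formula for $\dn z$. The equivalence of the norms follows from the properties of $\Lambda$.

For $z\in C^\infty(\overline\Omega)$, put $M:=|\nabla z|^2I-\nabla z\otimes\nabla z$. Then $\dv\dv M=|D^2z|^2-|\Delta z|^2$ in $\Omega$ and $M\boldsymbol\nu\cdot\boldsymbol\nu=|\nabla_\G z_\G|^2$ on $\G$. Two integrations by parts give
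\[
\int_\Omega\rho\,|D^2z|^2=\int_\Omega\rho\,|\Delta z|^2+\int_\G|\nabla_\G z_\G|^2+\int_\Omega D^2\rho:M .
\]
Moreover, $\|y\|_{H^{1/2}(\Omega)}\le C(\|y\|_H+\|\rho^{1/2}\nabla y\|_H)$ for smooth $y$. Indeed, after localization and flattening, this is the trace inequality at $s=0$ for the function $(x,s)\mapsto y(x+s\boldsymbol e_d)$ on $\R^d_+\times(0,1)$. Applying it to $\nabla z$, we obtain
\begin{equation}\label{h32}
\|z\|_{H^{3/2}(\Omega)}\le C\bigl(\|z\|_V+\|z_\G\|_{V_\G}+\|\rho^{1/2}\Delta z\|_H\bigr).
\end{equation}
For general $z\in X$, approximate $z_\G$ in $V_\G$ by smooth functions, and $\Delta z$ in $L^2(\Omega,\rho\,dx)$ by functions in $C_c^\infty(\Omega)$. The solutions of the corresponding Dirichlet problems are smooth and converge to $z$ in $V$, by Hardy's inequality. Hence \eqref{h32} extends to $z$.
\end{proof}

\begin{lemmaa}\label{Ltan}
Let $z\in H^2(\Omega)$, and let $\alpha:\R\to\R$ be nondecreasing and Lipschitz continuous. Then
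\[
\langle-\Delta_\G z_\G,\dn z\rangle_{W_\G^*,W_\G}\ge c\|\Delta_\G z_\G\|_{W_\G^*}^2-C\bigl(\|z\|_V^2+\|\Delta z-\alpha(z)\|_H^2\bigr).
\]
\end{lemmaa}

\begin{proof}
Let $\boldsymbol n=-\nabla\rho$ and $\boldsymbol a_j:=\boldsymbol e_j-n_j\boldsymbol n$ for $j=1,\dots,d$. Define
\[
D_jz:=\boldsymbol a_j\cdot\nabla z,\qquad D_j^*y:=-\dv(y\boldsymbol a_j),\qquad Lz:=\sum_jD_j^*D_jz .
\]
The fields $\boldsymbol a_j$ are tangent to $\G$, so $(D_jw,y)_H=(w,D_j^*y)_H$ for all $w,y\in V$. The traces of the functions $y_j:=D_jz$ are the components of $\nabla_\G z_\G$. With $A^2:=\sum_j\|y_j\|_V^2$, we thus have
\begin{equation}\label{tan1}
\|Lz\|_H+\|\Delta_\G z_\G\|_{W_\G^*}\le CA,\qquad(\alpha(z),Lz)_H=\sum_j\int_\Omega\alpha'(z)|y_j|^2\ge0 .
\end{equation}

Suppose first that $z$ is smooth. Near $\G$ we have $\sum_j\boldsymbol a_j\otimes\boldsymbol a_j=I-\boldsymbol n\otimes\boldsymbol n$ and $(\boldsymbol n\cdot\nabla)\boldsymbol n=0$. Hence
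\[
-Lz=\Delta z-(D^2z\,\boldsymbol n)\cdot\boldsymbol n-(\dv\boldsymbol n)\,\dn z=\Delta_\G z_\G\quad\text{on }\G .
\]
Commuting $\partial_k$ first with $D_j^*$ and then with $D_j$, we find
\begin{align*}
\int_\Omega\nabla z\cdot\nabla D_j^*y_j&=\|\nabla y_j\|_H^2+\sum_k\int_\Omega\Bigl([D_j,\partial_k]z\;\partial_ky_j+\partial_kz\,[\partial_k,D_j^*]y_j\Bigr)\\
&\ge\frac12\|y_j\|_V^2-C\|z\|_V^2,
\end{align*}
since the commutators have order at most one and $\|y_j\|_H\le C\|z\|_V$. Summing over $j$ and using Green's formula, we arrive at
\[
\langle-\Delta_\G z_\G,\dn z\rangle_{W_\G^*,W_\G}\ge(\Delta z,Lz)_H+\frac12A^2-C\|z\|_V^2 .
\]
By density, this holds for all $z\in H^2(\Omega)$. By \eqref{tan1}, $(\Delta z,Lz)_H\ge-CA\|\Delta z-\alpha(z)\|_H$, and the claim follows from Young's inequality and \eqref{tan1}.
\end{proof}

\end{document}
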